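\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uL}{\underline{L}}
\newcommand{\ur}{\underline{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The genus decreasing formula]
{A direct proof of the genus decreasing formula for Welschinger invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a real surgery adds a sphere to the real part of a del Pezzo surface, a formula of Y.~Ding expresses genus $g$ Welschinger invariants of the new surface through genus $g-1$ invariants of the old one. We prove it without degeneration formulas, relative invariants or binomial inversion. Both sides are counted on the nodal surface itself, where the formula becomes the identity $\sum(\pm1\pm\dots\pm1)^2=\nu2^\nu$. The proof also covers degree $1$.
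\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:\cZ\to\Delta$ be a real family of del Pezzo surfaces over a small disk, whose central fiber has a single node. Suppose that, in real coordinates at the node,
$$
\pi=y_1^2+y_2^2+y_3^2 .
$$
Take a fiber $X$ over a negative number and a fiber $Y$ over a positive one. They have the same underlying manifold, and the vanishing sphere $S$ is invariant under both real structures $\tau_X$ and $\tau_Y$. One calls $Y$ the \emph{real surgery of $X$ along $S$}, and here $\R Y=\R X\sqcup S$. We write $H_2^{\tau}$ and $H_2^{-\tau}$ for the groups of invariant and anti-invariant classes of a real structure $\tau$.

The comparison of curve counts across a nodal degeneration goes back to Abramovich--Bertram \cite{AB} and Vakil \cite{V}. Brugall\'e--Puignau \cite{BP} and Itenberg--Kharlamov--Shustin \cite{IKS1} adapted it to the invariants of Welschinger \cite{W}. Brugall\'e \cite{B1,B2} derived relations that involve only the invariants of $X$ and $Y$, and Brugall\'e--Wickelgren \cite{BW} extended such relations to other fields. Shustin \cite{S} defined Welschinger invariants of positive genus for del Pezzo surfaces with disconnected real part. Ding \cite{D} discovered that a point condition on $S$ lowers the genus of these invariants.

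The aim of this paper is a simpler proof of Ding's theorem. The invariants are recalled in Section \ref{sec:W}.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be real del Pezzo surfaces such that $Y$ is the real surgery of $X$ along $S$ and $\R Y=\R X\sqcup S$. Let $g\ge1$, and let $L_0,\dots,L_{g-1}$ be distinct components of $\R X$, with union $L$. Put
$$
\uL'=(L_0,\dots,L_{g-1}),\quad \uL=(\uL',S),\quad
\ur'=(r_0,\dots,r_{g-1}),\quad \ur=(\ur',1).
$$
Let $F\in H_2^{\tau_Y}(Y\setminus(L\cup S);\Z/2\Z)$, and let $d\in H_2^{-\tau_Y}(Y;\Z)$ satisfy $c_1(Y)\cdot d+g-2>0$. If $W_{Y,\uL,F}(d,\ur)$ is defined, then
\begin{equation}\label{eq:main}
W_{Y,\uL,F}(d,\ur)=\sum_{k\ge1}(-1)^{k-1}k^2\,W_{X,\uL',F}(d-k[S],\ur').
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{D}. There it is also assumed that the degree is at least $2$, that $d$ is not a multiple of an exceptional class, and that $F\cdot[S]=0$. We do not use these assumptions. The symplectic variant in the appendix of \cite{D} is not treated here.

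The proof in \cite{D}, the only one I know of, degenerates $Y$ to the union of the resolved nodal surface and a quadric. It uses classifications of curves with tangency conditions on both pieces, results on multiple covers and on components inside the double curve, and the degeneration formula \cite{Li}. This expresses $W_Y$ through relative invariants. These are eliminated by an inversion formula of Brugall\'e, and the resulting double sum is evaluated by recurrences.

We leave the central fiber as it is. Its anticanonical class is ample, so one dimension count shows that all limit curves are irreducible. Such a curve has $\nu$ pairs of conjugate branches through the node. To deform it one chooses a sign for each branch, and the deformation is then unique. For $X$, the real deformations correspond to the vectors $\eps\in\{\pm1\}^\nu$ and have class $d-(\sum\eps_j)[S]$. For $Y$, one pair of branches is joined to form the oval on $S$, which leaves $\nu2^{\nu-1}$ real deformations in all. Formula \eqref{eq:main} thus reduces to
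\begin{equation}\label{eq:square}
\sum_{\eps\in\{\pm1\}^\nu}(\eps_1+\dots+\eps_\nu)^2=\nu\,2^\nu ,
\end{equation}
which holds because the cross terms cancel. Beyond textbook facts, we quote only the existence of the invariants and the properness of the space of stable maps.

\begin{rem}
Several ingredients have earlier sources. Our signs record the two rulings of a quadric, which play the same role in \cite{BP,IKS1,V}. The charts \eqref{eq:chart} are those of Atiyah's two small resolutions \cite{A}. Lemma \ref{lem:generic} is the usual normal bundle argument, as in \cite{CH,V}. The contribution $(-1)^{\nu-1}\nu2^{\nu-1}$ to $W_Y$ already appears in \cite{D}. Finashin--Kharlamov \cite[Section 4.2]{FK} attach weights $\nu2^\nu$ to curves on a nodal surface in their study of sums of genus $0$ invariants. What is added here is Lemma \ref{lem:limit} and Proposition \ref{prop:deform}, which replace the degeneration formula, and the curve-by-curve comparison of the two sides of \eqref{eq:main}.
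\end{rem}

\section{Real surgeries and counts of curves}

\subsection{Nodal degenerations and vanishing spheres}\label{sec:deg}

As in \cite[Section 4.2]{IKS1} and \cite[Section 2.1]{D}, a \emph{nodal degeneration} is a proper holomorphic map $\pi:\cZ\to\Delta$ from a smooth threefold, with $-K_\cZ$ ample on every fiber, whose only critical point is a nondegenerate one $z\in\pi^{-1}(0)$. In our case $\pi$ is real, and $\pi=y_1^2+y_2^2+y_3^2$ in real coordinates on a ball $B$ around $z$. We shrink $\Delta$ when needed. For small $t\in\C$ put
$$
V_t=\pi^{-1}(t^2),\qquad S_t=t\cdot S^2\subset V_t\cap B,
$$
where $S^2\subset\R^3$ is the unit sphere. The hypothesis of Theorem \ref{thm:main} means that, up to real deformation, $(Y,S)=(V_t,S_t)$ for $t>0$ and $(X,S)=(V_t,S_t)$ for $t\in i\R_{>0}$. Conjugation acts on $S_t$ as the identity in the first case and as the antipodal map in the second.

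Let $Z\to V_0$ be the blow-up of $z$. Its exceptional curve $E$ is the conic $y_1^2+y_2^2+y_3^2=0$, so $\R E=\emptyset$. The \emph{degree} of a curve always means its anticanonical degree.

Outside $B$ the real fibers form an equivariantly trivial smooth family, and $V_t\cap B$ is a tubular neighborhood of $S_t$ for $t\neq0$. We may therefore regard the $L_i$ and $F$ as lying outside $B$ in every real fiber, including $V_0$.

Up to homotopy, $\cZ$ is $V_t$ with a $3$-cell attached along $S_t$. Hence, if $\bar d\in H_2(\cZ;\Z)$ is the image of $d$, the classes of $V_t$ with image $\bar d$ are the classes $d-k[S]$, $k\in\Z$. Since $\tau_Y$ fixes $[S]$, every $\tau_Y$-anti-invariant class is orthogonal to $[S]$. So for a curve $C\subset V_t$ of class $\bar d$ in $\cZ$,
\begin{equation}\label{eq:class}
[C]=d-k[S]\quad\text{with}\quad 2k=C\cdot S_t,
\end{equation}
and $k=0$ if $C$ is a real curve in $Y$.

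In the coordinates $u=y_1+iy_2$, $v=y_1-iy_2$, $h=y_3$, the surface $V_t$ has equation $uv+h^2=t^2$. By a \emph{disk} in $V_t$ we mean a holomorphic graph $u\mapsto(u,v(u),h(u))$ over a fixed small neighborhood of $u=0$. Setting $u=0$ shows that $h(0)=\eps t$ with $\eps=\pm1$. We call $\eps$ the \emph{type} of the disk. It is unique when $t\ne0$.

\begin{lem}\label{lem:disk}
\begin{enumerate}
\item The disks of type $\eps$ are given by
\begin{equation}\label{eq:chart}
h=\eps t+uw,\qquad v=-w(2\eps t+uw),
\end{equation}
where $w=w(u)$ is an arbitrary holomorphic function. This remains true if $t$ and the coefficients of $v,h,w$ lie in an Artin local $\C$-algebra. For $t=0$, the pair $(u,w)$ is a chart of $Z$ in which $E=\{u=0\}$.
\item For one of the two orientations of $S^2$ the following holds. If disks $D_t\subset V_t$ of type $\eps$ converge as $t\to0$, then $D_t\cdot S_t=\eps$ for small $t\neq0$.
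\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $w=(h-\eps t)/u$ and solve $uv=t^2-h^2$ for $v$. For $t=0$ we get $(u,v,h)=u\cdot(1,-w^2,w)$, a standard chart of the blow-up.

(2) Divide all coordinates by $t$. Then $S_t$ becomes $S^2$, which lies in $\{|u|\le1\}$. The disk is now given by \eqref{eq:chart} with $1$ in place of $t$ and with $w=w_t(tu)$, where $w_t$ is the function describing $D_t$. On $\{|u|\le2\}$ this function tends to a constant. So the disks converge to a level line of
$$
w=\frac{h-\eps}{u}=\frac{-v}{h+\eps}.
$$
On $S^2$ this function is a stereographic projection, hence a diffeomorphism onto $\C P^1$. Each level line therefore meets $S^2$ once and transversally, with sign equal to the degree of this diffeomorphism. The projections for $\eps=1$ and $\eps=-1$ differ by the antipodal map, so their degrees are opposite.
\end{proof}

After replacing $y_3$ by $-y_3$ if necessary, the orientation in (2) is the given orientation of $S$.

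\subsection{Welschinger invariants in any genus}\label{sec:W}

Let $(V,\tau)$ be a real del Pezzo surface, $g\ge0$, and $\uL=(L_0,\dots,L_g)$ a sequence of distinct components of $\R V$. Take $F\in H_2^\tau(V\setminus\bigcup L_i;\Z/2\Z)$ and $d\in H_2^{-\tau}(V;\Z)$. For a component $G$ of $\R V$, let $l_{G,d}\in H_1(G;\Z/2\Z)$ be the class cut out on $G$ by a real divisor of class $d$. Assume that $l_{G,d}=0$ when $G$ is not one of the $L_i$. Choose $c_1(V)\cdot d+g-1$ points of $V$, of which $r_i$ lie on $L_i$ and the others form conjugate pairs, where
$$
r_i\equiv l_{L_i,d}^2+1\pmod 2 .
$$

We count the real irreducible curves of genus $g$ and class $d$ through these points whose normalization $f:\Sigma\to V$ sends $\R\Sigma$ into $\bigcup L_i$. For generic points, the parity conditions force $\R\Sigma$ to have a circle over each $L_i$. By Harnack's bound there are no further circles, and $\Sigma\setminus\R\Sigma$ has two halves. Let $\Sigma^+$ be one of these open halves. For an immersion $f$ put
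\begin{equation}\label{eq:sign}
\sgn(f)=(-1)^{f(\Sigma^+)\cdot(L_0+\dots+L_g+F)} .
\end{equation}
Modulo $2$, the number $f(\Sigma^+)\cdot L_i$ is the number of solitary nodes on $L_i$, counted after moving the branches into general position. So this is the sign used in \cite{D,S}. It does not change under small real deformations, because near $\R\Sigma$ a real immersion sends non-real points to non-real points.

\begin{thm}[\cite{W,IKS2} for $g=0$, \cite{S} for $g\ge1$]\label{thm:inv}
If $g\ge1$, assume also that $d$ is big and nef, has arithmetic genus at least $g$, and satisfies $c_1(V)\cdot d\ge g+1-\sum l_{L_i,d}^2$. For $V$ generic in its deformation class and for generic points, the curves above are finitely many immersions, and
$$
W_{V,\uL,F}(d,\ur)=\sum_f\sgn(f)
$$
depends only on $\ur$ and on the deformation class of $(V,\uL,F,d)$.
\end{thm}

This is the meaning of ``defined'' in Theorem \ref{thm:main}. The classes $d-k[S]$ have the same degree and the same $l_{G,d}$ as $d$, so the right side of \eqref{eq:main} is defined too. Here a class that contains no irreducible curve of genus $g-1$ contributes $0$.

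\subsection{Curves in the nodal fiber}

Stable maps of fixed genus and degree to a projective space form a proper Deligne--Mumford stack \cite{BM}. We apply this after embedding the family $\cZ$ by a multiple of $-K_\cZ$, and use it in two ways. First, a sequence of real stable maps of fixed genus and degree to fibers $V_t$, with $t\to0$, has a subsequence that converges, together with the real structures, to a real stable map to $V_0$. Second, near a map without automorphisms, the pairs consisting of $t$ and a stable map to $V_t$ form an analytic space with a universal family. Our stable maps have no marked points, so a contracted rational component has valence at least $3$ in the dual graph.

\begin{lem}\label{lem:generic}
Let $e\ge1$, $\gamma\ge0$ and $n=e+\gamma-1\ge1$. Let $\ux$ be a generic configuration of $n$ points in $V_0$. Let $f:\Gamma\to V_0$ be a stable map of degree $e$ through $\ux$, such that the geometric genera of the components of $\Gamma$ add up to at most $\gamma$.
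\begin{enumerate}
\item Exactly one component is not contracted. Its normalization $\Sigma$ has genus $\gamma$ and maps birationally onto its image. If $\Gamma$ has arithmetic genus $\gamma$, then $\Gamma=\Sigma$.
\item The lift $\tilde f:\Sigma\to Z$ is an immersion transverse to $E$.
\item Each point of $\ux$ has one preimage in $\Sigma$, and the normal bundle $N$ of $\tilde f$ satisfies $H^0(N(-\ux))=H^1(N(-\ux))=0$. Only finitely many $\tilde f$ occur.
\end{enumerate}
The same holds for any smooth del Pezzo surface in place of $V_0$ and $Z$, with $E=\emptyset$.
\end{lem}

\begin{proof}
Consider nonconstant maps to $V_0$ of degree $e'\le e$ from smooth connected curves $\Sigma$ of genus $\gamma'\le\gamma$, with points $a_1,\dots,a_m\in\Sigma$, $m\le n$. By ampleness, $e'\geq1$ and these data form finitely many algebraic families. Stratify the families so that the bases are smooth, the lifts $\tilde f$ vary algebraically, and the multiplicities of $\tilde f^*E$ are constant. Choose $\ux$ so that each of its subconfigurations is a regular value of all the corresponding evaluation maps to $Z^m$.

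Suppose that $\tilde f$ sends the $a_j$ to $m$ distinct points of $\ux$. Put $\Lambda=K_\Sigma\otimes\tilde f^*K_Z^{-1}$. The map $\tilde f^*TZ\to\Lambda$, $\xi\mapsto d\tilde f\wedge\xi$, has image $N=\Lambda(-R)$, where $R$ is the zero divisor of $d\tilde f$. The first order variations of $\tilde f$ in its family give a subspace $U\subset H^0(N)\subset H^0(\Lambda)$. By regularity, $U$ surjects onto $\bigoplus_jN|_{a_j}$. Riemann--Roch now gives
\begin{equation}\label{eq:dim}
m\le\dim U\le h^0(\Lambda)=e'+\gamma'-1 .
\end{equation}

(1) If $s$ components are not contracted, summing \eqref{eq:dim} over them gives $n\le e+\gamma-s$. So $s=1$ and $\Sigma$ has genus $\gamma$. The map is not a multiple cover, since the underlying curve would violate \eqref{eq:dim}. If $\Gamma$ has arithmetic genus $\gamma$, its dual graph is a tree whose other vertices are contracted and rational. None of them can be a leaf, so there are none.

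(2) Equality holds in \eqref{eq:dim}, so $U=H^0(\Lambda)$. All elements of $U$ vanish on $R$. They also vanish at any point where $\tilde f$ is immersed and tangent to $E$, because in the family the image of this point moves along $E$, hence tangentially to the curve. If $e\ge2$, then $\deg\Lambda\ge2\gamma$, so $\Lambda$ has no base point and (2) follows.

If $e=1$, then $\gamma\ge1$, and $C=\tilde f(\Sigma)$ has $C^2=2p_a(C)-1\ge1$. The Hodge inequality $K_Z^2\,C^2\le1$ forces $K_Z^2=C^2=1$ and $C\equiv-K_Z$. So $p_a(C)=\gamma=1$, and $C$ is smooth and disjoint from $E$.

(3) The surjection $H^0(N)\to\bigoplus_jN|_{a_j}$ is between spaces of dimension $n$, so $H^0(N(-\sum a_j))=0$. This bundle has degree $\gamma-1$, so its $H^1$ vanishes too. In particular the curves through $\ux$ are rigid, and hence finite in number. Finally, immersed curves of degree $e$ and genus $\gamma$ depend on at most $h^0(N)=n$ parameters. The configurations that lie on such a curve and contain one of its singular points therefore have dimension at most $2n-1$, and a generic $\ux$ is not among them.
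\end{proof}

The configurations excluded in this proof lie in a proper subvariety. So the lemma holds for almost every real configuration of a given type.

\section{Genus decreasing formula}

Let $\ux\subset V_0$ be a generic real configuration of $c_1(Y)\cdot d+g-2$ points, of which $r_i$ lie on $L_i$ for $i<g$ and the others form conjugate pairs. Lemma \ref{lem:generic} applies to it with $\gamma=g-1$. Let $\cC_0$ be the finite set of real maps $f:\Sigma\to V_0$ of class $\bar d$ through $\ux$, where $\Sigma$ is smooth and connected of genus $g-1$ and has one real circle over each of $L_0,\dots,L_{g-1}$. Define $\sgn(f)$ by \eqref{eq:sign}, using $\uL'$ and $F$.

Since $\R E=\emptyset$, the set $f^{-1}(z)$ consists of $\nu=\nu(f)$ conjugate pairs $q_j,\bar q_j$. As $\tilde f$ is transverse to $E$, the branches of $f$ at these points are smooth. The branches at $q_j$ and $\bar q_j$ have different tangent lines, since $\tilde f(q_j)$ is not real. After a rotation of the coordinates, $u$ is a local coordinate on every such branch, for all $f\in\cC_0$. The branches are then disks in the sense of Section \ref{sec:deg}, and so are their small deformations.

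Using real product charts for $\pi$, extend $\ux$ to configurations $\ux(t)\subset V_t$ that depend holomorphically on $t^2$. Choose a generic point $p\in S^2$. We compare two sets of curves:
\begin{itemize}
\item for $t\in i\R_{>0}$, the set $\cX_t$ of curves through $\ux(t)$ counted by the numbers $W_{X,\uL',F}(d-k[S],\ur')$, $k\in\Z$;
\item for $t>0$, the set $\cY_t$ of curves through $\ux(t)\cup\{tp\}$ counted by $W_{Y,\uL,F}(d,\ur)$.
\end{itemize}
We use these sets only when $1/|t|$ is an integer. For almost every $(\ux,p)$, all of these countably many configurations are generic in their fibers. In particular $tp$ has a single preimage on each curve of $\cY_t$, and this preimage is real.

\begin{lem}\label{lem:limit}
Let $t\to0$ along a sequence.
\begin{enumerate}
\item Any stable limit of curves in $\cX_t$ belongs to $\cC_0$.
\item Any stable limit of curves in $\cY_t$ is obtained from an element of $\cC_0$ by identifying one pair $q_j,\bar q_j$ to a node. The preimage of $tp$ tends to this node.
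\end{enumerate}
\end{lem}

\begin{proof}
The limit is a real stable map $f:\Gamma\to V_0$ of class $\bar d$ through $\ux$. In case (1), $\Gamma$ is smooth by Lemma \ref{lem:generic}(1).

In case (2), let $T$ be the connected component of $f^{-1}(z)$ that contains a given limit point of the preimages of $tp$. Let $\Gamma'$ be a connected component of $\Gamma\setminus T$ that contains a real point over $L_0$. Both sets contain real points, so both are invariant under conjugation. Now $\Gamma'$ is attached to $T$ along branches of non-contracted components. No such branch is real, since its lift to $Z$ would give a real point of $E$. So $\Gamma'$ is attached to $T$ along two conjugate branches $q,\bar q$, and the dual graph of $\Gamma$ has a cycle.

The geometric genera thus add up to at most $g-1$, and Lemma \ref{lem:generic} applies. The only non-contracted component has geometric genus $g-1$. Hence the other components are rational and the dual graph has exactly one cycle, so its average valence is $2$. The non-contracted vertex has valence at least $2$, and any other vertex would have valence at least $3$. So there is no other vertex, $\Gamma=\Sigma/(q\sim\bar q)$, and $T$ is the node.

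In both cases the real circles over $L_0,\dots,L_{g-1}$ converge to real circles in the smooth part of $\Gamma$.
\end{proof}

\begin{prop}\label{prop:deform}
Let $f\in\cC_0$, and let $\Gamma$ be $\Sigma$ or $\Sigma/(q_j\sim\bar q_j)$. Let $Q$ be the set of smooth points of $\Gamma$ over $z$, and choose $\eps:Q\to\{\pm1\}$. Some neighborhood of the stable map $f:\Gamma\to V_0$ contains, for each small $t\in\C$, exactly one stable map $f_t^\eps$ to $V_t$ such that
\begin{enumerate}
\item[(i)] it passes through $\ux(t)$;
\item[(ii)] its disk near each $q\in Q$ has type $\eps(q)$;
\item[(iii)] if $\Gamma$ has a node, its part near the node passes through $tp$.
\end{enumerate}
These maps form a holomorphic family with $f_0^\eps=f$.
\end{prop}

\begin{proof}
The map $f:\Gamma\to\cZ$ is a local embedding and has no automorphisms. Conditions (i)--(iii) are analytic equations, with (ii) read as $h(0)=\eps(q)t$. They define a germ $M$ in the space of pairs consisting of $t$ and a stable map to $V_t$. We show that $t:M\to(\C,0)$ is an isomorphism by the infinitesimal lifting criterion.

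Let $(A,\mathfrak m)$ be an Artin local $\C$-algebra, and let $t,\eta\in\mathfrak m$ with $\eta\ne0$ and $\eta\mathfrak m=0$. We must show that a deformation of $f$ over $A/(\eta)$ satisfying (i)--(iii) has exactly one extension over $A$ satisfying (i)--(iii). Locally on $\Gamma$, deforming $f$ is the same as deforming its image as a subspace. So the extensions form a sheaf of sets on $\Gamma$. We claim that this sheaf is a torsor under the direct image of $N(-\ux)$ by $\Sigma\to\Gamma$.

\emph{Away from $f^{-1}(z)$.} Choose fiber coordinates $(a,b)$ in which the curve is a graph $b=b(a)$, and in which the point of $\ux(t)$, if there is one, is the origin. We extend by lifting the function $b(a)$. Two lifts differ by $\eta$ times an arbitrary local section of $N(-\ux)$.

\emph{At $q\in Q$.} By Lemma \ref{lem:disk}(1), we extend by lifting the function $w(u)$, which is subject to no condition. Since $(u,w)$ is a chart of $Z$, two lifts differ by $\eta$ times an arbitrary local section of $N$.

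\emph{At the node.} The two branches lie on a smooth surface $\{H=0\}\subset\cZ$. Its tangent plane cuts the cone $V_0$ in two distinct lines, so locally $\Gamma$ is the Cartier divisor $\{H=0\}$ of $V_0$. Its deformations are thus given by deforming $H$. We extend by lifting the equation, and achieve (iii) by subtracting its value at $tp$. Two such extensions differ by $\eta\psi$, where $\psi$ is an arbitrary function on $\Gamma$ vanishing at the node. Equivalently, $\psi$ is an arbitrary pair of germs on $\Sigma$ vanishing at $q_j$ and $\bar q_j$. On $Z$, near $\tilde f(q_j)$ or $\tilde f(\bar q_j)$, the function $H$ is $u$ times an equation of the branch. The normal displacement is therefore $-\psi/u$, which is an arbitrary pair of germs of sections of $N$.

Off $f^{-1}(z)$ each of these three actions is the usual action of normal vector fields, so they agree on overlaps. This proves the claim. The torsor has a global section because $H^1(N(-\ux))=0$, and only one because $H^0(N(-\ux))=0$.
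\end{proof}

\begin{lem}\label{lem:real}
Keep this notation, and let $t\ne0$ be small.
\begin{enumerate}
\item Let $\Gamma=\Sigma$ and $t\in i\R_{>0}$. Then $f_t^\eps$ is real if and only if $\eps(\bar q)=\eps(q)$ for all $q\in Q$. In that case it belongs to $\cX_t$, its sign is $\sgn(f)$, and its class is $d-k[S]$ with $k=\sum_j\eps(q_j)$.
\item Let $\Gamma$ be nodal and $t>0$. Then $f_t^\eps$ is real if and only if $\eps(\bar q)=-\eps(q)$ for all $q\in Q$. In that case it belongs to $\cY_t$, and its sign is $(-1)^{\nu-1}\sgn(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
The conjugate of $f_t^\eps$ is close to $f$ and satisfies (i) and (iii), so it equals $f_t^{\eps'}$ for some $\eps'$. By Lemma \ref{lem:disk}(2), the type of a disk is its intersection number with $S_t$. Conjugation preserves the orientation of $V_t$ and reverses those of the disks. It reverses the orientation of $S_t$ in case (1) and preserves it in case (2). So $\eps'(\bar q)=\eps(q)$ in case (1) and $\eps'(\bar q)=-\eps(q)$ in case (2). This gives both criteria.

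Suppose that $f_t^\eps$ is real. It is birational onto its image, since it passes only once through each point of $\ux(t)$ and is immersed there. The real circles of $\Sigma$ persist. The intersections of a half with $L$ and $F$ take place outside $B$, so their parity is unchanged. Together with \eqref{eq:class}, this proves (1).

In case (2), the part of the curve near the node is embedded and is a real deformation of a solitary node. Its real locus is therefore empty, a singular point, or a smooth circle, and it contains $tp$. This part is cut out on $V_t$ by a surface whose tangent plane at $tp$ tends to the plane spanned by the two branches. As $p$ is generic, that plane differs from $T_{tp}V_t=p^\perp$. So the curve is smooth at $tp$. Hence the node has become an annulus with one real circle, which lies on $S_t$. The curve has genus $g$, and has class $d$ by \eqref{eq:class}, so it belongs to $\cY_t$.

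It remains to intersect an open half of the curve with $S_t$. The annulus is embedded and invariant, so its non-real points are not mapped to $S_t$. The half also contains $\nu-1$ disks, each with intersection number $\pm1$. The rest of the curve stays away from $S_t$. This gives the factor $(-1)^{\nu-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $\cX_t$ and $\cY_t$ compute the invariants even if $V_t$ is not generic in its deformation class. Indeed, by Lemma \ref{lem:generic} for $V_t$, all stable maps of the relevant genus and degree through the chosen points are immersions, and their normal bundles twisted by these points have no cohomology. As in the first case of the proof of Proposition \ref{prop:deform}, each of them persists uniquely under a small deformation of the surface and the points. By properness no others appear.

Take $|t|$ small. By Lemma \ref{lem:limit} and Proposition \ref{prop:deform}, every curve of $\cX_t$ or $\cY_t$ equals $f_t^\eps$ for exactly one triple $(f,\Gamma,\eps)$. Lemma \ref{lem:real} says which triples occur. We compare the contributions of a fixed $f\in\cC_0$ to the two sides of \eqref{eq:main}.

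On the left, there are $\nu$ choices of the pair that forms the node, and two choices of types for each other pair. The contribution is
$$
(-1)^{\nu-1}\,\nu\,2^{\nu-1}\sgn(f).
$$
On the right, each vector $(\eps_1,\dots,\eps_\nu)\in\{\pm1\}^\nu$ gives one curve, with sign $\sgn(f)$ and with $k=\sum\eps_j\equiv\nu\pmod2$. Replacing $\eps$ by $-\eps$ changes the sign of $k$, so the terms with $k\ge1$ contribute
$$
(-1)^{\nu-1}\sgn(f)\cdot\frac12\sum_{\eps\in\{\pm1\}^\nu}(\eps_1+\dots+\eps_\nu)^2 .
$$
By \eqref{eq:square}, the two contributions are equal.
\end{proof}

\begin{exa}
We read the first example of \cite{D} in these terms. Let $Y$ be a cubic surface with $\R Y=\R P^2\sqcup S$, and take $g=1$, $d=2c_1(Y)$, $\ur=(5,1)$ and $F=0$. Then $Z$ is the plane blown up at three conjugate pairs of points on a conic, and $E$ is the strict transform of the conic. The curves of $\cC_0$ with $\nu=1$ are the real rational plane quartics through these six points and $\ux$. Their signed number is $40$, and each gives one elliptic curve in $Y$. The only curve with $\nu\ge2$ is the conic through $\ux$, for which $\nu=2$. It gives four elliptic curves, each with one solitary node on $S$. The total $40-4=36$ agrees with \cite[Table 1]{S}.
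\end{exa}

\begin{thebibliography}{99}

\bibitem{AB} D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. \textbf{276} (2001), 83--88.

\bibitem{A} M.~F.~Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

\bibitem{BM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem{B1} E.~Brugall\'e, \emph{Surgery of real symplectic fourfolds and Welschinger invariants}, arXiv:1601.05708.

\bibitem{B2} E.~Brugall\'e, \emph{On the invariance of Welschinger invariants}, arXiv:1811.06891.

\bibitem{BP} E.~Brugall\'e and N.~Puignau, \emph{On Welschinger invariants of symplectic $4$-manifolds}, Comment. Math. Helv. \textbf{90} (2015), 905--938.

\bibitem{BW} E.~Brugall\'e and K.~Wickelgren, \emph{A quadratic Abramovich--Bertram formula}, arXiv:2506.17854.

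\bibitem{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem{D} Y.~Ding, \emph{Higher genus Welschinger invariants under real surgeries}, arXiv:1710.03603.

\bibitem{FK} S.~Finashin and V.~Kharlamov, \emph{On wall-crossing invariance of certain sums of Welschinger numbers}, arXiv:2203.10503.

\bibitem{IKS1} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Welschinger invariants of real del Pezzo surfaces of degree $\ge2$}, arXiv:1312.2921.

\bibitem{IKS2} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Welschinger invariants revisited}, in: Analysis Meets Geometry, Birkh\"auser, 2017; arXiv:1409.3966.

\bibitem{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002), 199--293.

\bibitem{S} E.~Shustin, \emph{On higher genus Welschinger invariants of del Pezzo surfaces}, Int. Math. Res. Not. IMRN 2015, no.~16, 6907--6940; arXiv:1404.1628.

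\bibitem{V} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

\bibitem{W} J.-Y.~Welschinger, \emph{Invariants of real symplectic $4$-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005), 195--234.

\end{thebibliography}

\end{document}
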